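\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{A phase transition for the Edwards--Anderson model\\ on graphs of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Edwards--Anderson spin glass has a phase transition on every bounded-degree graph of exponential growth, including amenable Cayley graphs. At low temperature the point-to-set correlation length and the spin glass susceptibility are both infinite. On an amenable Cayley graph, moreover, pinning an arbitrarily small density of spins breaks the flip symmetry in transportation distance, and the state is not a factor of i.i.d. The results follow from a lower bound on conditional covariances which holds on every graph, however frustrated, and takes the place of the missing correlation inequalities. For Gaussian couplings, our threshold is asymptotically optimal as the growth rate tends to infinity.
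\end{abstract}

\section{Introduction and main result}
\label{sec:intro}

Let $G=(V,E)$ be an infinite connected graph of maximum degree $\Delta<\infty$. The Edwards--Anderson model~\cite{EA} on $G$ at inverse temperature $\beta>0$ is the Ising model with formal weights
\begin{equation}\label{eq:ea}
\mu(\sigma)\,\propto\,\exp\Big\{\beta\sum_{e\in E}J_e b_e\Big\}\,,\qquad \sigma\in\{-1,+1\}^V\,,
\end{equation}
where $b_e=\sigma_x\sigma_y$ is the bond variable of the edge $e=\{x,y\}$. The couplings $J_e$ are i.i.d., have a density bounded by a constant $L$, and are normalized by $\E J_e^2=1$. The standard Gaussian law is the main example.

As usual in the subject, we work with infinite-volume states whose boundary conditions are not tuned to the couplings~\cite{AW}. For a finite $F\subset E$, let $\mu^F\propto\exp\{-\beta\sum_{e\in F}J_eb_e\}\,\mu$ be the probability measure with the couplings in $F$ removed. A \emph{symmetric state} is a random probability measure $\mu$, defined jointly with $J$, such that
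\begin{itemize}
\item almost surely, $\mu$ is a Gibbs measure for~\eqref{eq:ea} and is invariant under $\sigma\mapsto-\sigma$;
\item for every finite $F\subset E$, the measure $\mu^F$ is independent of $(J_e)_{e\in F}$.
\end{itemize}
Every subsequential limit in law of the pairs $(J,\mu_\Lambda^{\rm free})$, $\Lambda\uparrow V$, gives a symmetric state, because $(J,\mu)\mapsto\mu^F$ is continuous. In particular, if the Gibbs measure is almost surely unique, then it is a symmetric state. Throughout, $\mu$ is an arbitrary symmetric state, $\sigma$ is a sample from it, $\langle\cdot\rangle$ is the average under $\mu$, and $\E$ averages over all the randomness.

We measure correlations through the effect of distant spins on a local observable. Call a \emph{segment} the vertex set of a geodesic path, and define the point-to-set correlation function
\begin{equation}\label{eq:rho}
\rho(\ell,R)=\sup_A\,\E\Big\|\mu\big(\sigma_A\in\cdot\;\big|\;\sigma_v:\,d(v,A)\ge R\big)-\mu\big(\sigma_A\in\cdot\big)\Big\|_{\rm TV}\,,
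\end{equation}
where $A$ ranges over segments with at most $\ell$ vertices. It is nondecreasing in $\ell$ and nonincreasing in $R$. The case $\ell=2$ concerns the two spins of a single edge.

At high temperature $\rho(\ell,R)\le \ell\,2^{-R}$, by a standard argument recalled in Section~\ref{sec:high}. A basic question is to decide on which graphs exponential decay breaks down at some positive temperature. For the ferromagnet, Lyons~\cite{Lyons} showed that every Cayley graph of exponential growth contains a tree which orders, and Griffiths' inequalities transfer the order to the whole graph. No such comparison is available for a spin glass, where additional edges create frustration. A transition is known on trees~\cite{CCST} and on hierarchical diamond lattices~\cite{CE,Pei1}, both of which admit exact recursions. To our knowledge none had been proved on any amenable Cayley graph.

In this paper we show that exponential growth is always sufficient. Fix a vertex $o$, let $S_n$ be the sphere of radius $n$ around it, and let $\gr(G)=\limsup_n|S_n|^{1/n}$.

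\begin{theorem}\label{thm:main}
Assume that $\gr(G)>1$ and $\beta>24L/\log\gr(G)$. Then the correlation length is infinite:
\begin{equation}\label{eq:main}
\lim_{R\to\infty}\frac1R\log\rho(2,R)=0\,,\qquad\text{and in fact}\qquad\sum_{R\ge1}\frac{1}{R^2}\log\frac1{\rho(2,R)}<\infty\,.
\end{equation}
Moreover, there exists $\eta>0$ such that $\liminf_{\ell\to\infty}\rho(\ell,K\ell)\ge\eta$ for every integer $K\ge1$.
\end{theorem}

The theorem applies for instance to the lamplighter groups and to the solvable Baumslag--Solitar groups $BS(1,m)$, $m\ge2$, with any finite generating set. The transition can also be detected in other ways, and the threshold can be sharpened when the growth is fast:

\begin{theorem}\label{thm:more}
\leavevmode
\begin{itemize}
\item Under the assumptions of Theorem~\ref{thm:main}, the spin glass susceptibility $\chi=\sum_{x\in V}\E\langle\sigma_o\sigma_x\rangle^2$ is infinite.
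\item If in addition $G$ is a Cayley graph of an amenable group, then $\mu$ is not a factor of i.i.d.
\item For every $\eps>0$ there exists $g_0$ with the following property. If the couplings are standard Gaussian and $\gr(G)\ge g_0$, then Theorem~\ref{thm:main} and the two statements above hold for all $\beta\ge(1+\eps)/\sqrt{\gr(G)}$.
\end{itemize}
\end{theorem}

Here $\mu$ is called a factor of i.i.d.\ if it is the conditional law given $J$ of $\Phi(J,U)$, where $\Phi$ is a measurable map commuting with translations and $(U_x)_{x\in V}$ are i.i.d.\ uniform variables independent of $J$. The second bullet is a consequence of a symmetry breaking statement, Proposition~\ref{prop:breaking}. Theorem~\ref{thm:more} is proved in Section~\ref{sec:more}.

Our main tool is a lower bound on covariances which survives the pinning of any set of spins. For a finite $P\subset V$, write $\mu_P=\mu(\cdot\mid\sigma_P)$, and let $\cov_P(x,y)$ be the covariance of $\sigma_x$ and $\sigma_y$ under $\mu_P$. If $\gamma=(x_0,\dots,x_n)$ is a self-avoiding path disjoint from $P$, let $\nu$ be the law of $\sigma_\gamma$ under $\mu_P$, and set
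\begin{equation}\label{eq:D}
D(\gamma,P)=\E\sum_{s\in\{-1,+1\}^\gamma}\nu(s)\log\frac{\nu(s)}{\nu(-s)}\,.
\end{equation}
This relative entropy measures how strongly the pinned spins break the flip symmetry along $\gamma$. It is finite by Eq.~\eqref{eq:finite-energy} below, and it vanishes if $P$ is empty.

\begin{theorem}\label{thm:cov}
On any graph of bounded degree, for all $\beta>0$ and all $\gamma$ and $P$ as above,
\begin{equation}\label{eq:cov}
\E\log\big|\cov_P(x_0,x_n)\big|\;\ge\;-\frac{12L}{\beta}\,n-D(\gamma,P)\,.
\end{equation}
In particular, $\E\log|\langle\sigma_x\sigma_y\rangle|\ge-12L\,d(x,y)/\beta$ for all $x,y\in V$.
\end{theorem}

The second ingredient is that decay of correlations forces $D$ to be small. For $\eta\in(0,1)$, let $\ell_\eta(R)$ be the largest $\ell\in\{0,\dots,R\}$ with $\rho(\ell,R)\le\eta$, where $\rho(0,R)=0$. This is a nondecreasing function of $R$.

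\begin{proposition}\label{prop:mixing}
Let $\eta\in(0,1)$.
\begin{enumerate}
\item[(a)] If $\sum_R\ell_\eta(R)/R^2=\infty$, then $D(\gamma,P)\le\big(2\beta\Delta\sqrt{2\eta}+o_n(1)\big)n$, uniformly over geodesics $\gamma$ of length $n$ starting at $o$ and sets $P\subset S_n\setminus\gamma$.
\item[(b)] There exists $C<\infty$, depending on $\eta$, $\beta$ and the law of the couplings, such that $\log(1/\rho(2,R))\le C(\ell_\eta(R)+1)$ whenever $\ell_\eta(R)<R$.
\end{enumerate}
\end{proposition}

The main theorem follows from these two statements, because a single spin cannot remain correlated with too many spins as they are revealed one after the other:

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cov} and Jensen's inequality,
\begin{equation}\label{eq:lambda}
\big(\E\cov_P(x_0,x_n)^2\big)^{1/2}\ge\lambda^n\,e^{-D(\gamma,P)}
\end{equation}
holds for all $\gamma$ and $P$ with $\lambda=e^{-12L/\beta}$. The assumption on $\beta$ says that $\lambda^2\gr(G)>1$, and we use it in no other way. It gives a $\kappa>0$ such that
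\begin{equation}\label{eq:kappa}
\lambda^n|S_n|^{1/2}\ge e^{\kappa n}\qquad\text{for infinitely many }n\,.
\end{equation}
Let $x,y_1,\dots,y_m$ be any vertices, and let $P_k=\{y_1,\dots,y_k\}$. The conditional means $M_k=\langle\sigma_x\mid\sigma_{P_k}\rangle$ form a martingale in $[-1,1]$, and $\cov_{P_{k-1}}(x,y_k)=\langle(M_k-M_{k-1})\sigma_{y_k}\mid\sigma_{P_{k-1}}\rangle$. Hence
\begin{equation}\label{eq:pinning}
\sum_{k=1}^m\E\cov_{P_{k-1}}(x,y_k)^2\le\sum_{k=1}^m\E(M_k-M_{k-1})^2\le1\,.
\end{equation}
Take $n$ as in~\eqref{eq:kappa}, let $x=o$, and let $y_1,\dots,y_m$ enumerate $S_n$. For some $k$, the $k$-th term on the left is at most $1/|S_n|$. If $\gamma$ is a geodesic from $o$ to $y_k$, then~\eqref{eq:lambda} gives $D(\gamma,P_{k-1})\ge\kappa n$.

Now choose $\eta\in(0,1)$ with $2\beta\Delta\sqrt{2\eta}<\kappa$. Proposition~\ref{prop:mixing}(a) forces $\sum_R\ell_\eta(R)/R^2<\infty$. By monotonicity,
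\[
\frac{\ell_\eta(R)}{R}\le\sum_{r\ge R}\frac{\ell_\eta(r)}{r^2}\longrightarrow0\,.
\]
Thus for fixed $K$ and all large $\ell$ we have $\ell>\ell_\eta(K\ell)$, that is, $\rho(\ell,K\ell)>\eta$. Finally, Proposition~\ref{prop:mixing}(b) applies to all large $R$. Since $\rho(2,\cdot)$ is nonincreasing, this yields~\eqref{eq:main}.
\end{proof}

\section{Scope of the result and related work}
\label{sec:related}

Trees show what can be expected from a criterion based on growth alone. In the free state of a tree the bond variables are independent, so
\[
\chi=\sum_{n\ge0}|S_n|\,\big(\E\tanh^2(\beta J_e)\big)^n\,.
\]
For Gaussian couplings this is finite when $\beta<1/\sqrt{\gr(G)}$, so the constant in the third bullet of Theorem~\ref{thm:more} cannot be improved. Since $1-\E\tanh^2(\beta J_e)$ is of order $1/\beta$ for large $\beta$, the threshold of order $1/\log\gr(G)$ in the first bullet is also optimal up to a constant as $\gr(G)\to1$. Some regularity of the coupling law is necessary. If $J_e=0$ with probability larger than $1-1/\Delta$, then the nonzero couplings form subcritical clusters, and correlations decay exponentially at all temperatures.

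We do not prove that the Edwards--Anderson order parameter is positive, or that there are several Gibbs measures. On an amenable group of exponential growth, our results say that at low temperature either the Gibbs measure is not unique, or it is unique and fails to be a factor of i.i.d. The second alternative never occurs for the Ising ferromagnet, even at its critical point~\cite{Adams}. We expect the first alternative to hold.

On $\Z^d$ the existence of a transition remains open; see~\cite{IMT,Pei2} for recent accounts and partial results, and Chatterjee~\cite{Chatterjee} for glassy behavior at zero temperature. There Theorem~\ref{thm:cov} only shows that the correlation length is at least of order $\beta$. Among graphs with frustrated cycles, the closest results are those of Collet and Eckmann~\cite{CE} and Pei~\cite{Pei1}. They prove Edwards--Anderson order on diamond lattices, which have unbounded degrees, by propagating a bound on the density of the couplings through the renormalization map.

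Several of our tools are classical. Point-to-set correlations were proposed as the static signature of a glass by Bouchaud and Biroli~\cite{BB}, and were studied rigorously by Montanari and Semerjian~\cite{MS}. The bound~\eqref{eq:pinning} is the pinning argument of Montanari~\cite{Montanari} and of Raghavendra and Tan~\cite{RT}. Hutchcroft~\cite{Hutchcroft} played exponential growth against a two-point function in percolation, where positive association is available. The average over one coupling in Lemma~\ref{lem:edge} is similar in spirit to the a priori bound of Aizenman and Molchanov~\cite{AM} for random operators. Finally, the passage from Proposition~\ref{prop:breaking} to factors of i.i.d.\ is a version of the extremality property of Bernoulli processes from Ornstein theory, which we obtain from Marton's inequality~\cite{Marton}.

\section{Proof of Theorem~\ref{thm:cov}}
\label{sec:cov}

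We reveal the bond variables along $\gamma$ one at a time. Once they are all known, the two endpoints are perfectly correlated. The point is that revealing one bond rarely increases a covariance by much, whatever cancellations the rest of the graph may produce.

We first record the finite energy property. Let $W_x=\sum_{e\ni x}|J_e|$, so that $\E W_x^2\le\Delta^2$. The conditional odds of $\sigma_x$ given all other spins lie between $e^{-2\beta W_x}$ and $e^{2\beta W_x}$, and this remains true under any coarser conditioning. Changing one spin at a time, we get
\begin{equation}\label{eq:finite-energy}
\big|\log\nu(s)-\log\nu(t)\big|\le2\beta\sum_{x\in\gamma}W_x\,\one\{s_x\ne t_x\}\,,\qquad s,t\in\{-1,+1\}^\gamma\,.
\end{equation}

Let $e_k=\{x_{k-1},x_k\}$. For $0\le k\le n$, let $c_k$ be the covariance of $\sigma_{x_0}$ and $\sigma_{x_n}$ under $\mu$ conditioned on $\sigma_P,b_{e_1},\dots,b_{e_k}$. Thus $c_0=\cov_P(x_0,x_n)$. We write $\log^\pm$ for the positive and negative parts of the logarithm.

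\begin{lemma}\label{lem:edge}
For $1\le k\le n$,
\[
\E\Big[\one\{c_k\neq0\}\,\log^+\frac{|c_k|}{|c_{k-1}|}\Big]\le\frac{12L}{\beta}\,.
\]
\end{lemma}

\begin{proof}
Write $e=e_k$ and $O=(\sigma_P,b_{e_1},\dots,b_{e_{k-1}})$. We condition on $\mu^{\{e\}}$. Then $\mu$ is a function of $J_e$ alone, and $J_e$ still has a density bounded by $L$. For $b=\pm1$, the measure
\[
Q_b=\mu(\cdot\mid b_e=b)=\mu^{\{e\}}(\cdot\mid b_e=b)
\]
does not depend on $J_e$. Fix a value $w$ of $O$ and a sign $b$. Every such pair has positive probability, since $\gamma$ is self-avoiding and disjoint from $P$. Consider the odds
\[
u=\frac{\mu(b_e=-b\mid O=w)}{\mu(b_e=b\mid O=w)}=u_0\,e^{-2\beta bJ_e}\,,
\]
where $u_0\in(0,\infty)$ does not depend on $J_e$. The law of $u$ has density at most $L/(2\beta u)$ on $(0,\infty)$.

The measure $\mu(\cdot\mid O=w)$ is the mixture of $Q_b(\cdot\mid O=w)$ and $Q_{-b}(\cdot\mid O=w)$ with weights $1/(1+u)$ and $u/(1+u)$. Let $a$ and $a'$ be the covariances of $\sigma_{x_0},\sigma_{x_n}$ in these two components. Let $h$ be the difference between the two means of $\sigma_{x_0}$, multiplied by the same difference for $\sigma_{x_n}$. None of $a,a',h$ depends on $J_e$. On the event $\{O=w,\,b_e=b\}$ we have $c_k=a$ and
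\[
(1+u)^2\,c_{k-1}=(1+u)\,a+u(1+u)\,a'+u\,h\,.
\]
If $a\neq0$, the right-hand side equals $a(1-r_1u)(1-r_2u)$ for some $r_1,r_2\in\mathbb{C}$, possibly zero, which do not depend on $J_e$. Since $|1-ru|\ge\big|1-|r|u\big|$, we get
\begin{equation}\label{eq:two-terms}
\log^+\frac{|c_k|}{|c_{k-1}|}\le2\log(1+u)+\sum_{i=1}^2\log^-\big|1-|r_i|u\big|\,.
\end{equation}
Let $q_b(w)=Q_b(O=w)$. The probability of the event under consideration satisfies both
\[
\mu(O=w,\,b_e=b)\le\frac{q_{+1}(w)+q_{-1}(w)}{1+u}\qquad\text{and}\qquad\mu(O=w,\,b_e=b)\le q_b(w)\,.
\]
We use the first bound for the first term of~\eqref{eq:two-terms} and the second bound for the sum. The measure $\rmd u/u$ is invariant under scaling, and
\[
\int_0^\infty\frac{\log(1+u)}{1+u}\,\frac{\rmd u}{u}=\frac{\pi^2}{6}\,,\qquad\int_0^\infty\log^-|1-u|\,\frac{\rmd u}{u}=\frac{\pi^2}{6}+\frac{\pi^2}{12}=\frac{\pi^2}{4}\,.
\]
So after integrating over $J_e$, the pair $(w,b)$ contributes at most
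\[
\frac{L}{2\beta}\Big(\frac{\pi^2}{3}\big(q_{+1}(w)+q_{-1}(w)\big)+\frac{\pi^2}{2}\,q_b(w)\Big)\,.
\]
The sum over $w$ and $b$ is $7\pi^2L/(6\beta)\le12L/\beta$.
\end{proof}

\paragraph{The fully revealed path:}
Given $\sigma_P$ and all the bonds of $\gamma$, the configuration $\sigma_\gamma$ takes two opposite values, with probabilities $(1\pm m)/2$, where $m\in(-1,1)$ is the conditional mean of $\sigma_{x_0}$. Hence
\[
|c_n|=1-m^2\qquad\text{and}\qquad D(\gamma,P)=\E\log\frac{\nu(\sigma_\gamma)}{\nu(-\sigma_\gamma)}=\E\Big[m\log\frac{1+m}{1-m}\Big]\,.
\]
Comparing power series,
\[
-\log(1-m^2)=\sum_{j\ge1}\frac{m^{2j}}{j}\le\sum_{j\ge1}\frac{2m^{2j}}{2j-1}=m\log\frac{1+m}{1-m}\,.
\]
Therefore $c_n\neq0$ and $\E\log|c_n|\ge-D(\gamma,P)$.

\paragraph{Forgetting the bonds:}
If $c_k\ne0$ almost surely, then Lemma~\ref{lem:edge} shows that $c_{k-1}\neq0$ almost surely and that $\E\log|c_{k-1}|\ge\E\log|c_k|-12L/\beta$. Applying this for $k=n,\dots,1$ proves~\eqref{eq:cov}. The last assertion of the theorem is the case where $P$ is empty and $\gamma$ is a geodesic. \qed

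\section{Proof of Proposition~\ref{prop:mixing}}
\label{sec:mixing}

To bound $D$ it is enough to produce two samples of $\nu$ which are nearly opposite.

\begin{lemma}\label{lem:coupling}
Let $\gamma$ have length $n$. Suppose that, conditionally on $(J,\mu,\sigma_P)$, the random configurations $s$ and $s'$ both have law $\nu$. Let $Y$ be the expected number of $x\in\gamma$ with $s_x=s'_x$. Then
\[
D(\gamma,P)\le2\beta\Delta\sqrt{(n+1)Y}\,.
\]
\end{lemma}

\begin{proof}
Since $\E\log\nu(s)=\E\log\nu(s')$, Eq.~\eqref{eq:finite-energy} gives
\[
D(\gamma,P)=\E\log\frac{\nu(s')}{\nu(-s)}\le2\beta\,\E\sum_{x\in\gamma}W_x\one\{s_x=s'_x\}\,.
\]
We conclude by the Cauchy--Schwarz inequality.
\end{proof}

\paragraph{Part (a):}
We cover most of $\gamma$ by segments, arranged like the gaps of a Cantor set, and flip them from the longest to the shortest. Write $\ell(R)=\ell_\eta(R)$ and define
\[
m_0=1\,,\qquad m_{k+1}=2m_k+\ell(m_k)\le3m_k\,.
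\]
Grouping the terms with $m_k<R\le m_{k+1}$, we find
\[
\infty=\sum_{R\ge2}\frac{\ell(R)}{R^2}\le\sum_{k\ge0}\frac{\ell(m_{k+1})}{m_k}\le3\sum_{k\ge1}\frac{\ell(m_k)}{m_k}\,.
\]
Consequently
\begin{equation}\label{eq:cantor}
\frac{2^K}{m_K}=\prod_{k<K}\Big(1+\frac{\ell(m_k)}{2m_k}\Big)^{-1}\longrightarrow0\qquad\text{as }K\to\infty\,.
\end{equation}

Fix $K$, and cut $x_0,\dots,x_{n-1}$ into $\lfloor n/m_K\rfloor$ intervals of $m_K$ vertices and a remainder. For $k=K-1,\dots,0$, split each interval of $m_{k+1}$ vertices into two intervals of $m_k$ vertices and, between them, a \emph{block of level $k$} with $\ell(m_k)$ vertices. Blocks are not split further. At most $n2^K/m_K+m_K$ vertices of $\gamma$ belong to no block.

List the nonempty blocks as $A_1,A_2,\dots$ in order of decreasing level. Since $\gamma$ is a geodesic starting at $o$, a block $A_i$ of level $k$ is at distance more than $m_k$ in $G$ from all earlier blocks and from $S_n\supset P$. By convexity of the total variation distance,
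\begin{equation}\label{eq:block}
\E\big\|\mu(\sigma_{A_i}\in\cdot\mid\sigma_P,\sigma_{A_1},\dots,\sigma_{A_{i-1}})-\mu(\sigma_{A_i}\in\cdot)\big\|_{\rm TV}\le\rho(\ell(m_k),m_k)\le\eta\,.
\end{equation}

We now work conditionally on $(J,\mu,\sigma_P)$. For $i=1,2,\dots$, draw $(s_{A_i},z_i)$ from an optimal coupling of the two laws in~\eqref{eq:block}, with the first law evaluated at the values $s_{A_1},\dots,s_{A_{i-1}}$ already drawn. Then complete $s$ to a sample of $\nu$. The vector $z=(z_i)$ has law $\bigotimes_i\mu(\sigma_{A_i}\in\cdot)$, which is invariant under $z\mapsto-z$. We may therefore draw $s'$ so that $(s',-z)$ has the same conditional law as $(s,z)$.

After averaging over the conditioning, each of the events $\{s_{A_i}\neq z_i\}$ and $\{s'_{A_i}\neq-z_i\}$ has probability at most $\eta$. Outside these events, $s'=-s$ on $A_i$. So Lemma~\ref{lem:coupling} applies with
\[
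Y\le2\eta n+n2^K/m_K+m_K\,.
\]
Letting $n\to\infty$ and then $K\to\infty$, and using~\eqref{eq:cantor}, proves (a).

\paragraph{Part (b):}
We show that for some $C_0$ depending only on $\beta$ and the law of the couplings, and for all $\ell,R\ge1$,
\begin{equation}\label{eq:segment-edge}
\rho(\ell,R)\le\frac\eta2+2^\ell e^{4\beta\ell/\eta}\big(2C_0^\ell\,\rho(2,R)\big)^{1/2}\,.
\end{equation}
This implies (b), because the left-hand side exceeds $\eta$ when $\ell=\ell_\eta(R)+1\le R$.

Let $A$ be a segment with $j\le\ell$ vertices and edges $e_1,\dots,e_{j-1}$. Let $f_i=b_{e_i}$ for $i<j$, and let $f_j$ be the spin at one end of $A$. These variables determine $\sigma_A$. Let $\omega$ be the configuration on the finite set of vertices at distance exactly $R$ from $A$. By the Markov property, the conditioning in~\eqref{eq:rho} can be replaced by conditioning on $\omega$. For $t\in\{-1,+1\}^{i-1}$, let $H_t=\{(f_1,\dots,f_{i-1})=t\}$ and
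\[
N_i(t)=\sum_w\big|\cov_\mu(f_i,\one\{\omega=w\}\mid H_t)\big|=\sum_w\mu(\omega=w\mid H_t)\,\big|\langle f_i\mid H_t,\,\omega=w\rangle-\langle f_i\mid H_t\rangle\big|\le1\,.
\]
Coupling $f_1,\dots,f_j$ successively gives
\begin{equation}\label{eq:chain}
\Big\langle\big\|\mu(\sigma_A\in\cdot\mid\omega)-\mu(\sigma_A\in\cdot)\big\|_{\rm TV}\Big\rangle\le\sum_{i=1}^j\sum_t\mu(H_t)\,N_i(t)\,.
\end{equation}

Fix $i$ and $t$. Let $F=\{e_1,\dots,e_{i-1}\}$ and $\pi=\mu^F$, and let $Z$ be the $\pi$-average of $\exp\{\beta\sum_{e\in F}J_eb_e\}$. With primes denoting a second replica, any bounded functions $f,g$ satisfy
\begin{equation}\label{eq:replica}
Z^2\cov_\mu(f,g)=\frac12\int(f-f')(g-g')\prod_{e\in F}e^{\beta J_e(b_e+b'_e)}\,\rmd\pi^{\otimes2}\,.
\end{equation}
The law of $J_e$ has a density and gives positive mass to $[-2,2]$. The functions $x\mapsto e^{2\beta kx}$, $k\in\{-1,0,1\}$, are thus linearly independent with respect to its restriction to this interval. Taking a dual basis, we get bounded functions $\psi_{\pm1}$, supported in $[-2,2]$, with
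\[
\E\big[\psi_b(J_e)\,e^{2\beta kJ_e}\big]=\one\{k=b\}\,,\qquad k\in\{-1,0,1\}\,.
\]
Multiply~\eqref{eq:replica} by $\prod_{r<i}\psi_{t_r}(J_{e_r})$ and integrate over $(J_e)_{e\in F}$, which is independent of $\pi$. Only pairs of replicas which both lie in $H_t$ survive. Since $\pi(\cdot\mid H_t)=\mu(\cdot\mid H_t)$, we obtain
\[
\E\Big[Z^2\cov_\mu(f,g)\prod_{r<i}\psi_{t_r}(J_{e_r})\;\Big|\;\pi\Big]=\pi(H_t)^2\cov_\mu(f,g\mid H_t)\,.
\]
Take $f=f_i$ and $g=\one\{\omega=w\}$, and sum the absolute values over $w$. Wherever the product is nonzero we have $Z\le e^{2\beta\ell}$, so
\begin{equation}\label{eq:extract}
\E\big[\pi(H_t)^2N_i(t)\big]\le C_0^\ell\,\E\big|\langle f_i\mid\omega\rangle-\langle f_i\rangle\big|\le2C_0^\ell\,\rho(2,R)\,.
\end{equation}
The last step holds because $f_i$ depends on a segment of at most two vertices, at distance at least $R$ from the sites of $\omega$.

By Markov's inequality, $\sum_{r<j}|J_{e_r}|\le2\ell/\eta$ with probability at least $1-\eta/2$. Off this event we bound the left-hand side of~\eqref{eq:chain} by $1$. On this event, each term on the right-hand side satisfies
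\[
\mu(H_t)N_i(t)\le e^{4\beta\ell/\eta}\,\pi(H_t)N_i(t)\le e^{4\beta\ell/\eta}\big(\pi(H_t)^2N_i(t)\big)^{1/2}\,.
\]
There are fewer than $2^\ell$ terms, so~\eqref{eq:extract} and Jensen's inequality give~\eqref{eq:segment-edge}. \qed

\section{High temperature, symmetry breaking and fast growth}
\label{sec:more}

We first recall why correlations decay at high temperature, and then prove the three bullets of Theorem~\ref{thm:more} in order.

\subsection{High temperature}
\label{sec:high}

\begin{proposition}
If $\beta\le(2\Delta)^{-\Delta-2}$, then $\rho(\ell,R)\le\ell\,2^{-R}$ for all $\ell,R\ge1$.
\end{proposition}

\begin{proof}
We use the disagreement percolation bound of van den Berg and Maes~\cite{BM}. Let $p_x$ be the largest total variation distance between the conditional laws of $\sigma_x$ given two configurations of its neighbors, and declare each site $x$ open independently with probability $p_x$. For $A\subset\Lambda$ with $\Lambda$ finite, the bound compares the laws of $\sigma_A$ under any two boundary conditions outside $\Lambda$. It states that their total variation distance is at most the probability that an open path in $\Lambda$ joins $A$ to a neighbor of $V\setminus\Lambda$.

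Here $p_x\le\min(1,\beta W_x)$. Take $\Lambda=\{v:d(v,A)<R\}$. An open path as above contains a self-avoiding path with $R$ vertices starting in $A$, and there are at most $\ell\Delta^R$ of these. Each has at least $R/(\Delta+1)$ pairwise nonadjacent vertices, whose variables $W_x$ are independent with mean at most $\Delta$. Hence $\rho(\ell,R)\le\ell\Delta^R(\beta\Delta)^{R/(\Delta+1)}\le\ell\,2^{-R}$.
\end{proof}

Since $\E\langle\sigma_o\sigma_x\rangle^2\le2\rho(1,d(o,x))$ for $x\neq o$, the bound in the last line also gives $\chi<\infty$ for small $\beta$.

\subsection{Susceptibility and symmetry breaking}

In this subsection we assume only that~\eqref{eq:lambda} holds for some $\lambda$ with $\lambda^2\gr(G)>1$. Taking $P$ empty gives $\chi\ge\sum_n|S_n|\lambda^{2n}=\infty$, which is the first bullet.

Now let $G$ be a Cayley graph of an amenable group, with identity $o$ and with the group acting by left multiplication. Let $(\Lambda_N)$ be finite sets with $|\partial\Lambda_N|/|\Lambda_N|\to0$. For a probability measure $\alpha$ on spin configurations and a finite set $\Lambda$, define
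\[
a_\Lambda(\alpha)=\min\frac1{|\Lambda|}\sum_{x\in\Lambda}\P(s_x=s'_x)\,,
\]
where the minimum is over couplings $(s,s')$ of $\alpha$ with itself. This is the normalized Hamming transportation distance on $\Lambda$ between $\alpha$ and its global flip. It is convex in $\alpha$, and $a_\Lambda(\mu)=0$. The next result says that it jumps as soon as a positive density of spins is pinned.

\begin{proposition}\label{prop:breaking}
There exists $a_0>0$ such that the following holds for every $\eps>0$. If $P$ consists of $\lceil\eps|\Lambda_N|\rceil$ points drawn independently and uniformly from $\Lambda_N$, then
\[
\liminf_{N\to\infty}\,\E a_{\Lambda_N}(\mu_P)\ge a_0\,.
\]
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda_N$, let $y_1,\dots,y_m$ be the sampled points, and let $P_k=\{y_1,\dots,y_k\}$. By convexity, $\E a_\Lambda(\mu_{P_k})$ is nondecreasing in $k$. It is thus enough to treat $\eps=1/(8(n+1))$ for large $n$ satisfying~\eqref{eq:kappa}. Let $a=\E a_\Lambda(\mu_{P_m})$, and let $\Lambda^\circ$ be the set of vertices whose ball of radius $n$ lies in $\Lambda$. Take $N$ so large that $|\Lambda^\circ|\ge|\Lambda|/2$ and $m\le2\eps|\Lambda|$.

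For each $w\in S_n$ fix a geodesic $\gamma_w$ from $o$ to $w$. Draw $x\in\Lambda^\circ$, $w\in S_n$ and $k\in\{0,\dots,m-1\}$ uniformly and independently, and let $\gamma=x\gamma_w$. Given $(x,w,P_k)$, let $X$ be the expectation of $\cov_{P_k}(x,xw)^2$. Let $Y$ be the expected number of vertices of $\gamma$ at which $s$ and $s'$ agree, in a coupling which attains $a_\Lambda(\mu_{P_k})$ and is chosen without reference to $x,w$. Then
\[
\E X\le\frac1{\eps|S_n|}\,,\qquad\E Y\le2(n+1)a\,,\qquad\P(\gamma\cap P_k\neq\emptyset)\le\frac{(n+1)m}{|\Lambda|}\le\frac14\,.
\]
The first bound follows from~\eqref{eq:pinning}: since $y_{k+1}$ is uniform, for each fixed $x$ we have
\[
\sum_{k<m}\sum_{y\in\Lambda}\E\cov_{P_k}(x,y)^2\le|\Lambda|\,.
\]
The second holds because $x\mapsto xv$ maps $\Lambda^\circ$ injectively into $\Lambda$ for each $v\in\gamma_w$.

By Markov's inequality, there is a choice of $(x,w,P_k)$ for which $\gamma$ avoids $P_k$, $X\le4/(\eps|S_n|)$ and $Y\le8(n+1)a$. For this choice, Eqs.~\eqref{eq:lambda} and~\eqref{eq:kappa} and Lemma~\ref{lem:coupling} give
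\[
\kappa n-\log\frac{2}{\sqrt\eps}\le D(\gamma,P_k)\le2\beta\Delta(n+1)\sqrt{8a}\,.
\]
For large $n$ the left-hand side is at least $\kappa(n+1)/2$, so we may take $a_0=\kappa^2/(128\beta^2\Delta^2)$.
\end{proof}

To deduce the second bullet we use Marton's inequality~\cite{Marton}: if $Q$ is a product measure with $M$ coordinates and $Q'$ has relative entropy $h$ with respect to $Q$, then $Q$ and $Q'$ can be coupled so that they differ in at most $\sqrt{Mh/2}$ coordinates on average.

Suppose that $\mu$ is a factor of i.i.d., and realize $\sigma$ as $\Phi(J,U)$. Given $\delta>0$, there are a radius $r$ and an equivariant map $\Phi'$ such that $\P(\Phi_x\ne\Phi'_x)\le\delta$ and $\Phi'_x$ depends only on $J$ and on the variables $U_y$ with $d(x,y)\le r$. Let $v_r$ be the volume of a ball of radius $r$, and let $\Lambda^+$ be the $r$-neighborhood of $\Lambda=\Lambda_N$. Let $P$ be as in Proposition~\ref{prop:breaking}, with $m=\lceil\eps|\Lambda|\rceil$.

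Given $(J,P)$, the mutual information between $U_{\Lambda^+}$ and $\sigma_P$ is at most $m\log2$. We apply Marton's inequality conditionally on $(J,P,\sigma_P)$, and then Jensen's inequality. This produces an i.i.d.\ uniform field $U'$, independent of $(J,P,\sigma_P)$, which differs from $U$ on average at no more than $\sqrt{|\Lambda^+|m}$ sites of $\Lambda^+$. Given $(J,P,\sigma_P)$, the configurations $\sigma$ and $\sigma'=\Phi(J,U')$ have laws $\mu_P$ and $\mu$, and
\[
\E\big|\{x\in\Lambda:\sigma_x\neq\sigma'_x\}\big|\le2\delta|\Lambda|+v_r\sqrt{|\Lambda^+|m}\,.
\]
Since $\mu$ is invariant under the flip and $|\Lambda^+|/|\Lambda|\to1$, the triangle inequality yields
\[
\limsup_{N\to\infty}\E a_{\Lambda_N}(\mu_P)\le4\delta+2v_r\sqrt\eps\,.
\]
Choosing first $\delta$ and then $\eps$ small contradicts Proposition~\ref{prop:breaking}.

\subsection{Fast growth}

When $\beta$ is small, Gaussian integration by parts gives a better value of $\lambda$.

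\begin{proposition}\label{prop:gauss}
For standard Gaussian couplings and every $\beta>0$, Eq.~\eqref{eq:lambda} holds with
\[
\lambda=\lambda_0(\beta):=\beta e^{-4\beta}\big(\E J_e^2e^{4\beta|J_e|}\big)^{-1/2}\,.
\]
\end{proposition}

\begin{proof}
Let $F$ be the edge set of $\gamma$, and let $\pi=\mu^F$ and $T=\sum_{e\in F}|J_e|$. For a value $\tau$ of $\sigma_P$, let $\pi_\tau$ be the law of $\sigma_\gamma$ under $\pi(\cdot\mid\tau)$. Let $Z$ and $Z_\tau$ be the averages of $\exp\{\beta\sum_{e\in F}J_eb_e\}$ under $\pi$ and $\pi(\cdot\mid\tau)$. We apply~\eqref{eq:replica} to the measures conditioned on $\tau$, with $f=\sigma_{x_0}$ and $g=\sigma_{x_n}$, and integrate against $\prod_{e\in F}J_e$.

Since $\E[J_ee^{aJ_e}]=ae^{a^2/2}$, only pairs of replicas with $b_e=b'_e$ for all $e\in F$ contribute. Such replicas are equal or opposite on $\gamma$, and the factor $f-f'$ removes the first case. Using $\prod_{e\in F}b_e=\sigma_{x_0}\sigma_{x_n}$, we obtain the identity
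\[
\E\Big[Z_\tau^2\,\cov_\mu(\sigma_{x_0},\sigma_{x_n}\mid\tau)\prod_{e\in F}J_e\;\Big|\;\pi\Big]=2\big(2\beta e^{2\beta^2}\big)^n\sum_s\pi_\tau(s)\pi_\tau(-s)\,.
\]
Multiply by $\pi(\tau)$ and sum over $\tau$. On the left we use $\pi(\tau)Z_\tau^2=\mu(\tau)ZZ_\tau\le e^{2\beta T}\mu(\tau)$. On the right we use that probabilities under $\pi$, conditioned on $\tau$ or not, are at least $e^{-2\beta T}$ times those under $\mu$. This gives
\[
\E\Big[|\cov_P(x_0,x_n)|\prod_{e\in F}|J_e|e^{2\beta|J_e|}\Big]\ge2(2\beta)^n\,\E\big[e^{-4\beta T}\nu(-\sigma_\gamma)\big]\,.
\]
We have $\E T\le n$ and
\[
\E\log\nu(-\sigma_\gamma)=\E\log\nu(\sigma_\gamma)-D(\gamma,P)\ge-(n+1)\log2-D(\gamma,P)\,.
\]
By Jensen's inequality, the right-hand side of the previous bound is therefore at least $(\beta e^{-4\beta})^ne^{-D(\gamma,P)}$. The Cauchy--Schwarz inequality on its left-hand side finishes the proof.
\end{proof}

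Fix $\eps>0$. Since $\lambda_0(\beta)/\beta\to1$ as $\beta\to0$, there exists $\beta_1>0$ such that $\lambda_0(\beta)>\beta/(1+\eps)$ for all $\beta\le\beta_1$. Choose $g_0>e^{24L/\beta_1}$ with $L=1/\sqrt{2\pi}$, and suppose that $\gr(G)\ge g_0$ and $\beta\ge(1+\eps)/\sqrt{\gr(G)}$. Then~\eqref{eq:lambda} holds with some $\lambda$ satisfying $\lambda^2\gr(G)>1$, by Proposition~\ref{prop:gauss} if $\beta\le\beta_1$ and by Theorem~\ref{thm:cov} if $\beta>\beta_1$. This is the only condition on $\beta$ used in the proofs of Theorem~\ref{thm:main} and of the first two bullets, so the third bullet follows.

\begin{thebibliography}{CCST86}

\bibitem[Ada92]{Adams}
S.~Adams, \emph{F{\o}lner independence and the amenable Ising model}, Ergodic Theory Dynam. Systems \textbf{12} (1992).

\bibitem[AM93]{AM}
M.~Aizenman and S.~Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. \textbf{157} (1993).

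\bibitem[AW90]{AW}
M.~Aizenman and J.~Wehr, \emph{Rounding effects of quenched randomness on first-order phase transitions}, Comm. Math. Phys. \textbf{130} (1990).

\bibitem[BB04]{BB}
J.-P. Bouchaud and G.~Biroli, \emph{On the Adam--Gibbs--Kirkpatrick--Thirumalai--Wolynes scenario for the viscosity increase in glasses}, J. Chem. Phys. \textbf{121} (2004).

\bibitem[BM94]{BM}
J.~van~den Berg and C.~Maes, \emph{Disagreement percolation in the study of Markov fields}, Ann. Probab. \textbf{22} (1994).

\bibitem[CCST86]{CCST}
J.~T. Chayes, L.~Chayes, J.~P. Sethna and D.~J. Thouless, \emph{A mean field spin glass with short-range interactions}, Comm. Math. Phys. \textbf{106} (1986).

\bibitem[CE84]{CE}
P.~Collet and J.-P. Eckmann, \emph{A spin glass model with random couplings}, Comm. Math. Phys. \textbf{93} (1984).

\bibitem[Cha23]{Chatterjee}
S.~Chatterjee, \emph{Spin glass phase at zero temperature in the Edwards--Anderson model}, arXiv:2301.04112 (2023).

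\bibitem[EA75]{EA}
S.~F. Edwards and P.~W. Anderson, \emph{Theory of spin glasses}, J. Phys. F \textbf{5} (1975).

\bibitem[Hut16]{Hutchcroft}
T.~Hutchcroft, \emph{Critical percolation on any quasi-transitive graph of exponential growth has no infinite clusters}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016).

\bibitem[IMT23]{IMT}
C.~Itoi, H.~Mukaida and H.~Tasaki, \emph{Griffiths-type theorems for short-range spin glass models}, arXiv:2310.04775 (2023).

\bibitem[Lyo95]{Lyons}
R.~Lyons, \emph{Random walks and the growth of groups}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{320} (1995).

\bibitem[Mar96]{Marton}
K.~Marton, \emph{Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration}, Ann. Probab. \textbf{24} (1996).

\bibitem[Mon08]{Montanari}
A.~Montanari, \emph{Estimating random variables from random sparse observations}, Eur. Trans. Telecommun. \textbf{19} (2008).

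\bibitem[MS06]{MS}
A.~Montanari and G.~Semerjian, \emph{Rigorous inequalities between length and time scales in glassy systems}, J. Stat. Phys. \textbf{125} (2006).

\bibitem[Pei26a]{Pei1}
Y.~R. Pei, \emph{Positive-temperature spin-glass order on the three-dimensional Migdal--Kadanoff lattice}, arXiv:2609.38220 (2026).

\bibitem[Pei26b]{Pei2}
Y.~R. Pei, \emph{Towards the spin-glass transition in finite dimensions via blue percolation}, arXiv:2609.22301 (2026).

\bibitem[RT12]{RT}
P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms (2012).

\end{thebibliography}

\end{document}
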